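\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\B}{\mathbf{B}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ptt}{\mathbbm{t}}
\newcommand{\bbeta}{\boldsymbol{\beta}}

\title{Noncrossing Hecke Coefficients, Subwords, and Dominance Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

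\begin{abstract}
Defant and Williams showed that the leading noncrossing coefficients in the Hecke image of a pure braid are signed counts of reflection subwords. We give a short proof by multiplying out the quadratic relations and examining one subword at a time. An unwanted subword either carries too many factors of $q-1$ or is ruled out by a single vector. The noncrossing partition raises this vector in dominance order, while every element in the Hecke support of the subword fixes or lowers it.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(W,S)$ is a finite Coxeter system of rank $r$ with reflections $T$, and $c=s_1\cdots s_r$ is a standard Coxeter element, so $S=\{s_1,\ldots,s_r\}$. We write $\ell_T$ for reflection length and $\NC(W,c^{-1})$ for the set of $c^{-1}$-noncrossing partitions. A braid $\bbeta\in\B_W$ has an image $\HH(\bbeta)$ in the Hecke algebra, and $[\T_w]$ extracts the coefficient of the standard basis element $\T_w$. Each $t\in T$ has a $c$-dual lift $\bt\in\B_W$, whose square $\ptt=\bt^2$ is a pure braid. Section~\ref{sec:background} contains the definitions.

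\subsection{Hecke Coefficients and Subwords}
For $\vec t=(t_1,\ldots,t_M)\in T^M$ and $I\subseteq[M]=\{1,\ldots,M\}$, let $t_I$ be the product of the $t_i$ with $i\in I$, in increasing order of $i$. Given signs $\vec\epsilon=(\epsilon_1,\ldots,\epsilon_M)$, the signed number of subwords of $\vec t$ that are reduced $T$-words for $\pi$ is
\[
\sub_T^{\vec\epsilon}(\vec t,\pi)=\sum_{\substack{I\subseteq[M]\\ t_I=\pi,\ |I|=\ell_T(\pi)}}\ \prod_{i\in I}\epsilon_i.
\]
We give a new proof of the main theorem of C.~Defant and N.~Williams~\cite{DW}, from which they derive EL-shellings, rational Catalan and parking models, and a formula for the HOMFLYPT polynomial at $z=0$.

\begin{mainthm}[{\cite[Theorem~4.6]{DW}}]
For all $\vec t\in T^M$, $\vec\epsilon\in\{\pm1\}^M$, and $\pi\in\NC(W,c^{-1})$,
\[
(q-1)^{-\ell_T(\pi)}[\T_\pi]\HH(\ptt_1^{\epsilon_1}\cdots\ptt_M^{\epsilon_M})\Big|_{q=1}=\sub_T^{\vec\epsilon}(\vec t,\pi).
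\]
\end{mainthm}

\subsection{Technique}
The quadratic relation turns the left side into a sum over subwords of $\vec t$. Counting factors of $q-1$ eliminates all subwords except the reduced $T$-words for elements $\sigma\leq_T\pi$, so the difficulty is to exclude $\sigma\neq\pi$. We do this with a vector $\omega$ that is fixed by the letters of the subword and for which $\pi\omega-\omega=c^{-1}\omega-\omega$ is a positive root.

\begin{example}
Let $W=\mathfrak S_3$, $c=s_1s_2$, and $t=(13)$. Then $\bt=\bs_1\bs_2\bs_1^{-1}$, and
\[
\HH(\ptt)=q+q^{-1}(q-1)\T_t-q^{-1}(q-1)^2\T_c.
\]
The last term shows that the theorem would be false for $\pi=c$. The vector $\omega=\frac13(-1,2,-1)$ explains why there is no such term for $c^{-1}$. It satisfies
\[
t\omega=\omega,\qquad c\,\omega=\omega-(0,1,-1),\qquad c^{-1}\omega=\omega+(1,-1,0).
\]
The elements appearing in $\HH(\ptt)$ fix or lower $\omega$, whereas $c^{-1}$ raises it.
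\end{example}

The proof has two parts.
\begin{itemize}
\item Section~\ref{sec:dominance} establishes the behavior seen in the example for every $W$ and $c$.
\item Section~\ref{sec:subwords} counts factors of $q-1$ and deduces the theorem.
\end{itemize}
We assume only textbook facts and the theorem of D.~Bessis that defines the dual lifts.

\subsection{Earlier Work}
The original proof begins by expanding each $\HH(\ptt)$ in the standard basis. It controls this expansion with V.~Deodhar's distinguished subwords, a description of dual lifts by shards, and N.~Reading's theory of sortable and aligned elements \cite[Section~3 and Lemmas~2.2, 4.1, 4.3]{DW}. It then replaces each factor by $1\pm(q-1)\T_t$, uses the trace to compare leading coefficients for different Coxeter elements \cite[Lemmas~4.4, 4.5]{DW}, and inducts on $M$. None of these steps is needed here. We do retain from~\cite{DW} the quadratic expansion and the divisibility bound, which we reprove as Lemma~\ref{lem:divisibility}.

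The ingredients of Section~\ref{sec:dominance} also have precedents. Up to normalization, our vectors $\omega$ are those that T.~Brady and C.~Watt attach to roots~\cite{BW}. Applying the letters of $c$ to a root until it becomes simple is an idea of I.~Bernstein, I.~Gelfand, and V.~Ponomarev~\cite{BGP}; see also \cite[Lemma~1.7]{Reading}. F.~Digne and T.~Gobet apply this rotation to parabolic subgroups and dual lifts \cite[Corollary~3.6, Proposition~3.13]{DG}, and it is used in~\cite{DW} as well. Proposition~\ref{prop:support} rests on a vector form of the familiar Bruhat triangularity of the products $\T_x\T_y^{-1}$; compare~\cite{Deodhar,Dyer}. What we add is the use of $\omega$ to separate $\pi$ from a product of dual lifts.

The recent preprint \cite[Theorem~1.13]{Chataland} studies reflection subwords for well-generated complex reflection groups. We have seen only excerpts of it and could not determine whether it reproves Theorem~\ref{thm:main}, so the comparison above is with~\cite{DW} alone.

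\section{Background}\label{sec:background}

\subsection{Coxeter Groups}
Let $V$ be the $r$-dimensional geometric representation of $W$, and let $\alpha_t$ be the positive root of $t\in T$. We scale the invariant inner product so that $t\lambda=\lambda-\langle\lambda,\alpha_t\rangle\alpha_t$. The \emph{dominance order} on $V$ is given by $\lambda\preceq\mu$ if $\mu-\lambda$ is a nonnegative real combination of simple roots. The \emph{fundamental weight} of $s\in S$ is the vector that pairs to $1$ with $\alpha_s$ and to $0$ with the other simple roots; it pairs nonnegatively with every positive root. We use three standard facts \cite[Sections~1.4, 1.10, 3.16]{Humphreys}:
\begin{itemize}
\item the only positive root that $s\in S$ makes negative is $\alpha_s$;
\item for $J\subseteq S$, the roots in the span of $\{\alpha_s:s\in J\}$ are the roots of $W_J=\langle J\rangle$;
\item the element $c$ fixes no nonzero vector.
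\end{itemize}

The \emph{reflection length} $\ell_T(w)$ is the least number of reflections with product $w$, and a factorization of this length is a \emph{reduced $T$-word}. The function $\ell_T$ is subadditive and invariant under conjugation, and $\ell_T(c^{-1})=r$. We write $\sigma\leq_T\pi$ if $\ell_T(\sigma)+\ell_T(\sigma^{-1}\pi)=\ell_T(\pi)$; here $\sigma^{-1}\pi$ may be replaced by its conjugate $\pi\sigma^{-1}$. Finally, $\NC(W,c^{-1})=\{\pi\in W:\pi\leq_Tc^{-1}\}$.

\subsection{Braid Groups and Hecke Algebras}
The braid group $\B_W$ has Artin generators $\bs$ for $s\in S$, and a \emph{lift} of $w\in W$ is a preimage of $w$ under the homomorphism $\bs\mapsto s$. A \emph{Hurwitz move} on a tuple of group elements replaces two adjacent entries $(g,g')$ by $(gg'g^{-1},g)$, or undoes such a replacement. The following theorem defines the \emph{$c$-dual lifts}. It does not require $W$ to be irreducible.

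\begin{theorem}[{\cite{Bessis}; see also \cite[Section~3]{DG}}]\label{thm:Bessis}
Every $t\in T$ has exactly one lift $\bt$ that is an entry of some tuple obtained from $(\bs_1,\ldots,\bs_r)$ by Hurwitz moves.
\end{theorem}

The \emph{Hecke algebra} is $\mathbb Z[q^{\pm1}][\B_W]$ modulo the relations $\bs^2=(q-1)\bs+q$. Its standard basis $\{\T_w\}_{w\in W}$ satisfies $\T_e=1$, $\T_s=\HH(\bs)$, and
\begin{align}
\T_s\T_w&=\begin{cases}\T_{sw}&\text{if $w^{-1}\alpha_s$ is positive,}\\ q\T_{sw}+(q-1)\T_w&\text{if $w^{-1}\alpha_s$ is negative,}\end{cases}\label{eq:left}\\
\T_w\T_s^{-1}&=\begin{cases}\T_{ws}&\text{if $w\alpha_s$ is negative,}\\ q^{-1}\T_{ws}-q^{-1}(q-1)\T_w&\text{if $w\alpha_s$ is positive.}\end{cases}\label{eq:right}
\end{align}
The \emph{support} of an element $\mathrm x$ is the set of $w$ with $[\T_w]\mathrm x\neq0$. At $q=1$, the Hecke algebra becomes $\mathbb Z[W]$, the element $\T_w$ becomes $w$, and $\HH(\bbeta)$ becomes the image of $\bbeta$ in $W$.

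Each dual lift is conjugate to an Artin generator, so its Hecke image satisfies the same quadratic relation. Hence
\begin{equation}\label{eq:quadratic}
\HH(\ptt)=q+(q-1)\HH(\bt)\quad\text{and}\quad\HH(\ptt^{-1})=(1-q^{-1}+q^{-2})-q^{-2}(q-1)\HH(\bt).
\end{equation}

\section{Dual Lifts and Dominance Order}\label{sec:dominance}

Call a vector $\omega\in V$ \emph{rising} if $c^{-1}\omega-\omega$ is a positive root. We first show that the letters of $c$, applied cyclically, carry a rising vector monotonically up to a fundamental weight. Retracing this path then bounds the support of a product of dual lifts.

\subsection{Rising Vectors}
Fix a rising vector $\omega$. Extend $s_1,\ldots,s_r$ periodically by $s_{j+r}=s_j$, and abbreviate $\alpha_j=\alpha_{s_j}$. Set $\omega_0=\omega$ and $\omega_j=s_j\omega_{j-1}$, so that
\[
\omega_j=\omega_{j-1}+a_j\alpha_j,\quad\text{where }a_j=\langle\omega_j,\alpha_j\rangle.
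\]

\begin{lemma}\label{lem:climb}
There is an $m\geq1$ such that $a_1,\ldots,a_m\geq0$ and $\omega_m$ is the fundamental weight of $s_m$.
\end{lemma}

\begin{proof}
For $j\geq1$, put
\[
\gamma_j=\omega_{j+r-1}-\omega_{j-1}=a_j\alpha_j+\cdots+a_{j+r-1}\alpha_{j+r-1}.
\]
The right side is the expansion of $\gamma_j$ in the basis of simple roots. We have $\gamma_1=c^{-1}\omega-\omega$ and $\gamma_{j+1}=s_j\gamma_j$, so every $\gamma_j$ is a root. These roots cannot all be positive, since then $\omega_0\prec\omega_r\prec\omega_{2r}\prec\cdots$ would be an infinite chain in the finite orbit $W\omega$.

Let $m\geq1$ be minimal with $\gamma_{m+1}$ negative. Then $\gamma_1,\ldots,\gamma_m$ are positive, so $a_1,\ldots,a_m\geq0$. Since $s_m$ makes $\gamma_m$ negative, $\gamma_m=\alpha_m$. Thus $a_m=1$ and $a_{m+1}=\cdots=a_{m+r-1}=0$. For $m\leq j<m+r$, it follows that $\omega_j=\omega_m$, and so $\langle\omega_m,\alpha_j\rangle=a_j$.
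\end{proof}

With this $m$, let $v=s_1\cdots s_m$ and $\bv=\bs_1\cdots\bs_m$. Let $J=\{s_{m+1},\ldots,s_{m+r-1}\}=S\setminus\{s_m\}$, and let $\B_J$ be the subgroup of $\B_W$ generated by $\{\bs:s\in J\}$.

\begin{lemma}\label{lem:parabolic}
If $t\in T$ fixes $\omega$, then $\bt\in\bv\B_J\bv^{-1}$.
\end{lemma}

\begin{proof}
Hurwitz moves at positions $1,\ldots,r-1$ turn $(g_1,\ldots,g_r)$ into the entrywise conjugate $g_1(g_2,\ldots,g_r,g_1)g_1^{-1}$. Doing this $m$ times turns $(\bs_1,\ldots,\bs_r)$ into
\begin{equation}\label{eq:rotated}
(\bv\bs_{m+1}\bv^{-1},\ldots,\bv\bs_{m+r}\bv^{-1}).
\end{equation}
The reflection $v^{-1}tv$ fixes the fundamental weight $v^{-1}\omega=\omega_m$, so its root is a root of $W_J$. By Theorem~\ref{thm:Bessis} for $W_J$, some sequence of Hurwitz moves on $(s_{m+1},\ldots,s_{m+r-1})$ produces the entry $v^{-1}tv$. The same moves on the first $r-1$ entries of~\eqref{eq:rotated} produce a lift of $t$ in $\bv\B_J\bv^{-1}$. By definition, this lift is $\bt$.
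\end{proof}

\subsection{Supports of Products of Dual Lifts}

\begin{proposition}\label{prop:support}
If $t_1,\ldots,t_k\in T$ fix a rising vector $\omega$, then $w\omega\preceq\omega$ for every $w$ in the support of $\HH(\bt_1\cdots\bt_k)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:parabolic}, there is an element $\mathrm y$ supported in $W_J$ such that
\[
\HH(\bt_1\cdots\bt_k)=\T_{s_1}\cdots\T_{s_m}\,\mathrm y\,\T_{s_m}^{-1}\cdots\T_{s_1}^{-1}.
\]
We multiply outward from $\mathrm y$, first on the left and then on the right. Each time, we induct downward from $j=m$ to $j=0$.

First, we claim that $w\omega_m=\omega_j$ for all $w$ in the support of $\T_{s_{j+1}}\cdots\T_{s_m}\mathrm y$. This holds for $j=m$ because $W_J$ fixes $\omega_m$. Suppose $w\omega_m=\omega_j$, and expand $\T_{s_j}\T_w$ by~\eqref{eq:left}. The element $s_jw$ sends $\omega_m$ to $\omega_{j-1}$. The element $w$ appears only if $w^{-1}\alpha_j$ is negative. In that case,
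\[
0\leq a_j=\langle\omega_j,\alpha_j\rangle=\langle\omega_m,w^{-1}\alpha_j\rangle\leq0,
\]
so $w\omega_m=\omega_j=\omega_{j-1}$ as well.

Second, we claim that $w\omega_j\preceq\omega$ for all $w$ in the support of $\T_{s_1}\cdots\T_{s_m}\,\mathrm y\,\T_{s_m}^{-1}\cdots\T_{s_{j+1}}^{-1}$. This holds for $j=m$ by the first claim. Suppose $w\omega_j\preceq\omega$, and expand $\T_w\T_{s_j}^{-1}$ by~\eqref{eq:right}. The element $ws_j$ sends $\omega_{j-1}$ to $w\omega_j\preceq\omega$. The element $w$ appears only if $w\alpha_j$ is positive. In that case,
\[
w\omega_{j-1}=w\omega_j-a_j\,w\alpha_j\preceq w\omega_j\preceq\omega.
\]
The case $j=0$ of the second claim is the proposition.
\end{proof}

\begin{corollary}\label{cor:vanishing}
Let $\pi\in\NC(W,c^{-1})$. If $(t_1,\ldots,t_k)$ is a reduced $T$-word for some $\sigma\leq_T\pi$ with $\sigma\neq\pi$, then $[\T_\pi]\HH(\bt_1\cdots\bt_k)=0$.
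\end{corollary}

\begin{proof}
The three factors in $c^{-1}=(\pi\sigma^{-1})\cdot\sigma\cdot(\pi^{-1}c^{-1})$ have reflection lengths summing to $r$, and the first is not $e$. Concatenating reduced $T$-words therefore gives reflections $u_1,\ldots,u_r$ with
\[
c^{-1}=u_1\cdots u_r,\qquad\pi=u_1\cdots u_{\ell_T(\pi)},\qquad t_1,\ldots,t_k\in\{u_2,\ldots,u_r\}.
\]
As $\dim V=r$, some $\omega\neq0$ is fixed by all of $u_2,\ldots,u_r$. Then $\pi\omega=u_1\omega=c^{-1}\omega\neq\omega$. After multiplying $\omega$ by a nonzero real number, we have
\[
\pi\omega=c^{-1}\omega=\omega+\alpha_{u_1}.
\]
Thus $\omega$ is rising and $\pi\omega\not\preceq\omega$, so Proposition~\ref{prop:support} excludes $\pi$ from the support.
\end{proof}

\section{Counting Subwords}\label{sec:subwords}

\subsection{Divisibility}

\begin{lemma}[{\cite[Lemma~4.2]{DW}}]\label{lem:divisibility}
If $\bbeta$ is a lift of $b\in W$, then $(q-1)^{\ell_T(wb^{-1})}$ divides $[\T_w]\HH(\bbeta)$ for every $w\in W$.
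\end{lemma}

\begin{proof}
This is clear for the identity braid, so it suffices to pass from $(\bbeta,b)$ to $(\bbeta\bs^{\pm1},bs)$. By~\eqref{eq:right} and the identity $\T_s=q\T_s^{-1}+(q-1)$, right multiplication by $\T_s^{\pm1}$ sends a term $f\T_w$ to a $\mathbb Z[q^{\pm1}]$-combination of $f\T_{ws}$ and $(q-1)f\T_w$. The first has the required divisibility because $(ws)(bs)^{-1}=wb^{-1}$. The second has it because $w(bs)^{-1}=(wsw^{-1})(wb^{-1})$ has reflection length at most $\ell_T(wb^{-1})+1$.
\end{proof}

\subsection{Signed Subwords}

\begin{theorem}[{\cite[Theorem~4.6]{DW}}]\label{thm:main}
For all $\vec t\in T^M$, $\vec\epsilon\in\{\pm1\}^M$, and $\pi\in\NC(W,c^{-1})$,
\[
(q-1)^{-\ell_T(\pi)}[\T_\pi]\HH(\ptt_1^{\epsilon_1}\cdots\ptt_M^{\epsilon_M})\Big|_{q=1}=\sub_T^{\vec\epsilon}(\vec t,\pi).
\]
\end{theorem}

\begin{proof}
For $I\subseteq[M]$, let $\bt_I$ be the product of the $\bt_i$ with $i\in I$, in increasing order of $i$; it is a lift of $t_I$. Multiplying out~\eqref{eq:quadratic} gives
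\[
[\T_\pi]\HH(\ptt_1^{\epsilon_1}\cdots\ptt_M^{\epsilon_M})=\sum_{I\subseteq[M]}f_I(q)\,(q-1)^{|I|}\,[\T_\pi]\HH(\bt_I),
\]
where $f_I\in\mathbb Z[q^{\pm1}]$ and $f_I(1)=\prod_{i\in I}\epsilon_i$. By Lemma~\ref{lem:divisibility}, the summand indexed by $I$ vanishes at $q=1$ to order at least
\[
|I|+\ell_T(\pi t_I^{-1})\ \geq\ \ell_T(t_I)+\ell_T(\pi t_I^{-1})\ \geq\ \ell_T(\pi).
\]
We may therefore divide by $(q-1)^{\ell_T(\pi)}$ and set $q=1$ term by term. A summand can survive only if both inequalities are equalities, that is, only if $I$ selects a reduced $T$-word and $t_I\leq_T\pi$. For such an $I$ with $t_I\neq\pi$, the summand is zero by Corollary~\ref{cor:vanishing}. The remaining sets $I$ are those with $t_I=\pi$ and $|I|=\ell_T(\pi)$. Each contributes $f_I(1)=\prod_{i\in I}\epsilon_i$, since $\HH(\bt_I)$ specializes to $\pi$ at $q=1$.
\end{proof}

\section{Conclusion}

Corollary~\ref{cor:vanishing} gives more than the theorem requires, since the coefficient vanishes identically in $q$. Defant and Williams conjecture an exact vanishing of this kind: $[\T_\pi]\HH(\ptt)=0$ whenever $\pi\in\NC(W,c^{-1})$ is neither $e$ nor $t$ \cite[Conjecture~10.1]{DW}. Taking $k=1$ in Corollary~\ref{cor:vanishing} and using~\eqref{eq:quadratic} proves their conjecture when $t\leq_T\pi$. The case $t\not\leq_T\pi$ plays no role in Theorem~\ref{thm:main}, and we do not treat it here.

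\end{document}
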